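\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ZN}{\mathbb Z^N}
\newcommand{\Om}{\Omega}
\newcommand{\Oe}{\Omega^\eps}
\newcommand{\Qe}{Q^\eps}
\newcommand{\Ys}{Y^*}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Te}{\mathcal T_\eps}
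\newcommand{\Ne}{\nabla_\eps}
\newcommand{\sa}{\mathsf a}
\newcommand{\sk}{\mathsf k}
\newcommand{\bb}{\overline b}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Ah}{A^{\rm hom}}

\begin{document}

\title[Signorini homogenization with connected weights]{Homogenization of
degenerate parabolic Signorini problems with connected weights and without
joint monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B27, 35K65, 35K86, 47J20, 76S05}
\keywords{Periodic homogenization; Signorini condition; vanishing storage;
degenerate weights; connectedness; $L^1$ contraction}

\begin{abstract}
We consider a quasilinear parabolic equation in a perforated domain, with
vanishing storage, degenerate diffusion weights $w_i$, an unscaled oscillating
flux on the holes and an exterior Signorini condition. Douanla, Kenne Bogning
and Tetsadjio derived its macroscopic limit when $w_i^{-s}$ is integrable for
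some $s>N/2$ and the operator satisfies a strong joint monotonicity condition
in state and gradient. We remove both assumptions. The inverse weights need
only be locally integrable outside a closed null set that does not disconnect
the material, provided that energy and storage control the $L^2$ norm. This
proviso is necessary for uniform bounds, even in the linear case. Under
monotonicity in the gradient alone, every cluster point solves a decoupled
Signorini problem with a maximal monotone effective law. The states converge
strongly in $L^2$, and uniformly in time in the storage norm; for strictly
monotone fluxes the gradients converge strongly two-scale. A one-sided Osgood
condition on the state dependence, which admits Richards-type fluxes, gives
microscopic existence, uniqueness of the limit and convergence of the whole
family. Counterexamples determine the exact thresholds for the exponent $s$.
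\end{abstract}

\maketitle

\section{Introduction}

In saturated--unsaturated flow the conductivity depends on the unknown
pressure, and the storage may vanish in part of the medium \cite{AL}. Near an
impermeable inclusion the mobility may also decay at an arbitrary rate. A
pressure-dependent conductivity destroys the monotonicity of the diffusion
operator. A rapidly decaying mobility destroys the Sobolev and Poincar\'e
inequalities of the periodicity cell. The homogenization theory of Douanla,
Kenne Bogning and Tetsadjio \cite{DKT} for degenerate Signorini problems uses
both properties. We show that its conclusions hold, in a stronger form,
without them.

\subsection{The model}

The geometry is that of \cite{DKT}. Fix $N\ge2$ and $T>0$, and put
$Y=(0,1)^N$, $Z=(0,1)$. The domain $\Om\subset\R^N$ is bounded, connected and
Lipschitz. Two disjoint relatively open sets $\Gamma_1$ and
$\Gamma_2\ne\emptyset$ cover $\partial\Om$ up to a surface-null set. The hole
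$T_0\Subset Y$ is open with Lipschitz boundary $S$, and
$\Ys=Y\setminus\overline{T_0}$ is connected. Set
\[
 I_\eps=\{k\in\ZN:\eps(k+\overline Y)\subset\Om\},\qquad
 \Oe=\Om\setminus\bigcup_{k\in I_\eps}\eps(k+\overline{T_0}),\qquad
 G_\eps=\bigcup_{k\in I_\eps}\eps(k+\Ys),
\]
and $Q=\Om\times(0,T)$, $\Qe=\Oe\times(0,T)$, $\cC=\Ys\times Z$,
$\theta=|\Ys|$. A superscript $\eps$ on a periodic function of $(y,\tau)$ means
evaluation at $(x/\eps,t/\eps^2)$. With $\nu$ the outer normal to $\Oe$, the
problem is
\begin{equation}\label{eq:strong}
\left\{\begin{aligned}
 &\partial_t(b^\eps u_\eps)-\Div A^\eps(u_\eps,Du_\eps)+A_0^\eps(u_\eps)=f
   &&\text{in }\Qe,\\
 &u_\eps\le\varphi,\quad \nu\cdot A^\eps\le0,\quad
   (u_\eps-\varphi)\,\nu\cdot A^\eps=0&&\text{on }\Gamma_1\times(0,T),\\
 &u_\eps=0&&\text{on }\Gamma_2\times(0,T),\\
 &\nu\cdot A^\eps=g^\eps&&\text{on }(\partial\Oe\setminus\partial\Om)\times(0,T),\\
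 &b^\eps u_\eps(0)=0&&\text{in }\Oe.
\end{aligned}\right.
\end{equation}

\subsection{Related work}

The closest work is \cite{DKT}, whose hypotheses we quote as
$(H_1)$--$(H_{10})$. There $(H_1)$ requires bounded weights with
$w_i^{-s}\in L^1(Y)$ for some $s>N/2$. Under $(H_1)$--$(H_8)$, cluster points
of solutions satisfy a coupled two-scale inequality of Minty type
\cite[Theorem~A]{DKT}. Microscopic solutions are shown to exist under the joint
monotonicity condition $(H_9)$,
\[
 [A_0(r)-A_0(\bar r)](r-\bar r)+[A(r,\xi)-A(\bar r,\bar\xi)]\cdot(\xi-\bar\xi)\ge0 .
\]
The macroscopic problem, its uniqueness and the convergence of the whole family
\cite[Theorem~B]{DKT} are obtained under $(H_{10})$, in which the right-hand
side is replaced by $c\sum_iw_i|\xi_i-\bar\xi_i|^2$. In \cite{DKT2} the same
authors prove a strong corrector result and uniform convergence in time for a
linear bulk equation with exterior Dirichlet data and $s\ge N$. That paper also
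has a nonlinear Robin reaction on the holes, which we do not consider.

Linear elliptic--parabolic equations with Muckenhoupt weights were homogenized
by Paronetto \cite{Par}, and linear elliptic equations with integrable inverse
weight by Zhikov and Pastukhova \cite{ZP}. The idea that connectedness can
replace extension operators is due to Zhikov \cite{Zh96,Zh00}. Multivalued
effective laws for elliptic monotone operators appear in \cite{CDD,DMV}.

Our evolution arguments adapt several known devices: weak solutions of
parabolic inequalities and their exponential regularization \cite{Br72,Lions},
time-translation estimates \cite{AL}, doubling of the time variable
\cite{Otto}, and approximation by a strictly increasing absorption \cite{AW}.
One-sided conditions on the state dependence were used for $L^1$ contraction by
Carrillo and Wittbold \cite{CW}. Test functions adapted to an Osgood modulus
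are classical; see \cite{CM,YW}.

\subsection{Standing hypotheses}

The subscript $\#$ indicates periodicity. The weights $w_i\in L^\infty_\#(Y)$
are positive a.e. We assume that there is a closed periodic set
$\Sigma\subset\R^N$ of measure zero, fixed from now on, such that
\begin{equation}\tag{C1}
 w_i^{-1}\in L^1_{\rm loc}(\R^N\setminus\Sigma)\quad(1\le i\le N),\qquad
 O:=\R^N\setminus\bigl(\Sigma\cup(\overline{T_0}+\ZN)\bigr)\ \text{ is connected}.
\end{equation}
If $w_i^{-1}\in L^1(Y)$, we take $\Sigma=\emptyset$. In general the weights may
vanish to any order on $\Sigma$. The storage satisfies
\begin{equation}\tag{C2}
 b\in L^\infty_\#(Y),\qquad b\ge0,\qquad \bb:=\int_{\Ys}b\,dy>0 .
\end{equation}

Put $W=\operatorname{diag}(w_1,\dots,w_N)$. We use the weighted gradients and
the normalized flux
\[
 \Ne v=(W^\eps)^{1/2}Dv,\qquad \nabla_y\psi=W^{1/2}D_y\psi,\qquad
 a(y,\tau,r,e)=W^{-1/2}A(y,\tau,r,W^{-1/2}e),
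\]
and usually omit the arguments $(y,\tau)$. The functions $A_0$ and $a$ are
periodic Carath\'eodory functions. For some $c_0,c_1>0$,
$1\le\kappa\in L^2_\#(Y\times Z)$ and $0\le\mu\in L^\infty_\#(Y)$, possibly
$\mu=0$,
\begin{gather}
 |A_0(r)|\le c_1(\kappa+|r|),\qquad |a(r,e)|\le c_1(\kappa+|r|+|e|),\tag{C3}\\
 A_0(r)r+a(r,e)\cdot e\ge c_0(|e|^2+\mu r^2)-\kappa|r|-\kappa^2,\tag{C4}\\
 [a(r,e)-a(r,\bar e)]\cdot(e-\bar e)\ge0.\tag{C5}
\end{gather}
The flux is called \emph{strictly monotone} if (C5) is strict for $e\ne\bar e$.

Let $\gamma_0$ be the trace on $\partial\Om$ and
$V_0=\{v\in H^1(\Om):\gamma_0v=0\text{ on }\Gamma_2\}$. The data satisfy, for
some $\Phi\in H^1(0,T;V_0)$ and $F\in L^2(\cC)^N$,
\begin{equation}\tag{C6}
\begin{gathered}
 f\in L^2(Q),\qquad \varphi=\gamma_0\Phi|_{\Gamma_1},\qquad\varphi(0)\ge0,\\
 \langle g(\tau),\psi|_S\rangle=\int_{\Ys}F(y,\tau)\cdot\nabla_y\psi\,dy
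 \qquad\forall\,\psi\in C^\infty(\overline Y),\ \text{a.e. }\tau .
\end{gathered}
\end{equation}
Thus $g$ has zero mean and finite energy. By scaling, the surface term in the
weak form of \eqref{eq:strong} is $\int F_\eps\cdot\Ne v$, where
$F_\eps=\mathbf 1_{G_\eps}F^\eps$. The first moment of $g$ is
$m_g=\int_\cC W^{1/2}F$.

Let $H_\eps$ be the completion of $C^\infty(\overline\Om)|_{\Oe}$ for the norm
$(\int_{\Oe}v^2+|\Ne v|^2)^{1/2}$. Its elements have traces on
$\partial\Om\setminus\eps\Sigma$ (Lemma~\ref{lem:space}), and microscopic
boundary conditions are imposed a.e.\ on that set. Put
$V_\eps=\{v\in H_\eps:\gamma_0v=0\text{ on }\Gamma_2\}$. We assume that, for
some $C$ and $\eps_0$,
\begin{equation}\tag{C7}
 \int_{\Oe}v^2\le C\int_{\Oe}\bigl(|\Ne v|^2+(b^\eps+\mu^\eps)v^2\bigr)
 \qquad\forall\,v\in V_\eps,\ 0<\eps<\eps_0 ,
\end{equation}
and we always take $\eps<\eps_0$. This holds, for instance, if $b+\mu$ is
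bounded below near the set where the weights degenerate, or if
$w_i^{-1}\in L^{N/2}(Y)$ (Lemma~\ref{lem:C7}). In the linear model it is
necessary for uniform $L^2$ bounds (Proposition~\ref{prop:sharp}).

The last hypothesis is used only in Theorem~\ref{thm:B}. It asks that $A_0$ be
nondecreasing in $r$ and that
\begin{equation}\tag{C8}
 [a(r,e)-a(\bar r,\bar e)]\cdot(e-\bar e)\ge
 -\omega(|r-\bar r|)\,(\kappa+|r|+|e|+|\bar e|)^2\qquad\text{if }0<|r-\bar r|\le1,
\end{equation}
where $\omega:(0,1]\to(0,\infty)$ is continuous and
$\int_0^1d\rho/\omega(\rho)=\infty$.

Hypotheses $(H_1)$--$(H_8)$ imply (C1)--(C7), and
$(H_{10})\Rightarrow(H_9)\Rightarrow{}$(C8); see Remark~\ref{rem:examples}.

\subsection{Main results and new ingredients}

A \emph{microscopic solution} is a function $u_\eps\in L^2(0,T;V_\eps)$ with
$\gamma_0u_\eps\le\varphi$ on $\Gamma_1\times(0,T)$ such that
\begin{equation}\label{eq:micro}
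 \int_{\Qe}\Bigl[\bigl(b^\eps\partial_tv+A_0^\eps(u_\eps)-f\bigr)(v-u_\eps)
 +\bigl(a^\eps(u_\eps,\Ne u_\eps)-F_\eps\bigr)\cdot\Ne(v-u_\eps)\Bigr]\ge0
\end{equation}
for all $v\in H^1(0,T;V_\eps)$ with $v(0)=0$ and $\gamma_0v\le\varphi$. In the
setting of \cite{DKT} this is equivalent to the definition used there
(Remark~\ref{rem:equiv}).

Write $\langle\psi\rangle=\int_Z\psi\,d\tau$ and
$L^2_0(\cC)=\{\Theta\in L^2(\cC):\langle\Theta\rangle=0\}$. The corrector space
is
\[
 \cG=\overline{\bigl\{\bigl(\nabla_y\psi,\sqrt b\,(\psi-\langle\psi\rangle)\bigr):
 \psi\in C^\infty_\#(Y\times Z)\bigr\}}\subset L^2(\cC)^N\times L^2_0(\cC).
\]
The \emph{cell problem} at $(r,\xi)\in\R\times\R^N$ asks for $(P,\Pi)\in\cG$
such that $J=a(r,W^{1/2}\xi+P)-F$ satisfies
\begin{equation}\label{eq:cell}
 \int_\cC J\cdot\nabla_y\psi=\int_\cC\sqrt b\,\Pi\,\partial_\tau\psi
 \qquad\forall\,\psi\in C^\infty_\#(Y\times Z).
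\end{equation}
The effective coefficients are
\[
 \Ah_0(r)=\int_\cC A_0(r),\qquad
 \Ah(r,\xi)=\Bigl\{\int_\cC W^{1/2}a(r,W^{1/2}\xi+P):
 (P,\Pi)\text{ solves the cell problem}\Bigr\}.
\]
A \emph{macroscopic solution} is a function $u\in L^2(0,T;V_0)$ with
$\gamma_0u\le\varphi$ on $\Gamma_1\times(0,T)$ for which there is
$\sigma\in L^2(Q)^N$ with $\sigma\in\Ah(u,Du)-m_g$ a.e.\ and
\begin{equation}\label{eq:macro}
 \int_Q\Bigl[\bigl(\bb\,\partial_tv+\Ah_0(u)-\theta f\bigr)(v-u)
 +\sigma\cdot D(v-u)\Bigr]\ge0
\end{equation}
for all $v\in H^1(0,T;V_0)$ with $v(0)=0$ and $\gamma_0v\le\varphi$. Below,
$\Te$ is the unfolding operator of Section~\ref{sec:unfolding}.

\begin{maintheorem}\label{thm:A}
Assume {\rm(C1)--(C7)}. For every $r$, the graph $\Ah(r,\cdot)$ is maximal
monotone and everywhere defined. Every sequence of microscopic solutions
$u_\eps$, $\eps\to0$, has a subsequence along which
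\begin{gather}
 \int_{\Qe}|u_\eps-u_0|^2+\esssup_{0<t<T}\int_{\Oe}b^\eps|u_\eps(t)-u_0(t)|^2
 \longrightarrow0,\label{eq:conv-u}\\
 \Te\Ne u_\eps\wto W^{1/2}Du_0+P\quad\text{in }L^2(Q\times\cC)^N.\label{eq:conv-grad}
\end{gather}
Here $u_0$ is a macroscopic solution, $u_0\in C([0,T];L^2(\Om))$ and
$u_0(0)=0$. For a.e.\ $(x,t)$, $P(x,t)$ is the first component of a cell
solution at $(u_0,Du_0)(x,t)$.

If the flux is strictly monotone, then $\Ah$ is single-valued, the convergence
\eqref{eq:conv-grad} is strong, and
$\|\Ne u_\eps\|_{L^2(\Qe)}\to\|W^{1/2}Du_0+P\|_{L^2(Q\times\cC)}$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Assume {\rm(C1)--(C7)}.
\begin{enumerate}
\item[(i)] If {\rm(C8)} holds, or if $b>0$ a.e.\ in $Y$, then microscopic
solutions exist for every $\eps$.
\item[(ii)] If {\rm(C8)} holds, there is exactly one macroscopic solution $u_0$,
and \eqref{eq:conv-u} holds for every family of microscopic solutions, without
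extraction. For a strictly monotone flux the same is true of the strong
convergence in \eqref{eq:conv-grad}. The macroscopic solutions $u,\bar u$ with
sources $f,\bar f$ satisfy
\begin{equation}\label{eq:contraction}
 \bb\int_\Om(u(t)-\bar u(t))_+\le\theta\int_0^t\!\int_\Om(f-\bar f)_+ .
\end{equation}
\end{enumerate}
\end{maintheorem}

Both theorems are new already for the weights of \cite{DKT}. For example, the
whole family converges under $(H_9)$, although microscopic solutions are then
not unique \cite[Remark~3.7]{DKT}. In the scale $w_i^{-s}\in L^1(Y)$ the results
are exact. They hold for $s\ge N/2$ with any storage satisfying (C2), and for
$s\ge1$ whenever (C7) holds; neither exponent can be lowered
(Proposition~\ref{prop:sharp}). We do not claim that (C8) is optimal.

The proofs rest on three observations. First, under (C1) the energy does not
control the size of a corrector, not even in $L^1(\cC)$. The cell equation,
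however, involves the corrector itself only through its oscillation in $\tau$ on
$\{b>0\}$. A time-translation estimate at the scale $\eps^2$ bounds exactly this
quantity. This leads to the space $\cG$, on which the fast time derivative is
still skew-symmetric. Second, an energy argument with non-oscillating
comparisons identifies the limit flux, so no continuity or uniqueness of the
cell law is needed. Third, weak solutions are strong limits of solutions of an
implicit time scheme. They therefore obey an $L^1$ comparison inequality without
any time regularity, and condition (C8) passes to $\Ah$.

\subsection{Organization of the paper}

Section~\ref{sec:tools} collects the tools. Section~\ref{sec:micro} proves the
uniform estimates and Theorem~\ref{thm:B}(i). Compactness is the subject of
Section~\ref{sec:compact}. Section~\ref{sec:limit} proves Theorems~\ref{thm:A}
and \ref{thm:B}(ii) and ends with the counterexamples.

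\section{Functional framework and two-scale tools}\label{sec:tools}

The connectedness of $O$ is not used before Section~\ref{sec:compact}.

\subsection{Weighted functional setting}

Let $K_\eps$ and $K_0$ be the subsets of $V_\eps$ and $V_0$ defined by
$\gamma_0v\le\varphi(0)$ on $\Gamma_1$. They are closed and convex and contain
$0$. Since $W$ is bounded, restriction maps $H^1(\Om)$ into $H_\eps$, with a
uniform bound, and $K_0$ into $K_\eps$. Let $\mathcal P$ be the set of
nondecreasing, Lipschitz, piecewise $C^1$ functions $p:\R\to\R$ with $p(0)=0$.
For $p\in\mathcal P$ put $j_p(r)=\int_0^rp\ge0$.

\begin{lemma}\label{lem:space}
The space $H_\eps$ embeds in $W^{1,1}_{\rm loc}(\Oe\setminus\eps\Sigma)$ and
compactly in $L^1(\Oe)$. The trace
$\gamma_0:H_\eps\to L^1_{\rm loc}(\partial\Om\setminus\eps\Sigma)$ is
continuous. If $p\in\mathcal P$ and $v\in H_\eps$, then $p(v)\in H_\eps$,
$\Ne p(v)=p'(v)\Ne v$ and $\gamma_0p(v)=p(\gamma_0v)$.
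\end{lemma}

\begin{proof}
Each point of $\overline{\Oe}\setminus\eps\Sigma$ has a neighbourhood $U$ on
which the $1/w_i^\eps$ are integrable and for which $U\cap\Oe$ is Lipschitz. By
Cauchy--Schwarz, the norm of $H_\eps$ controls that of $W^{1,1}(U\cap\Oe)$. As
$|\Sigma|=0$, this identifies the completion with a function space and gives the
trace. Compactness follows from Rellich's theorem on these sets and the $L^2$
bound. If smooth functions $v_n$ tend to $v$, then the Lipschitz functions
$p(v_n)$ are bounded in $H_\eps$ and tend to $p(v)$ in $L^2$. Hence
$p(v)\in H_\eps$. The two formulas are those valid in $W^{1,1}$.
\end{proof}

\begin{lemma}\label{lem:C7}
Each of the following conditions implies {\rm(C7)}.
\begin{enumerate}
\item[(a)] $w_i^{-1}\in L^{N/2}(Y)$ for all $i$.
\item[(b)] There are $c>0$, an open periodic set $U$ meeting $\Ys$, and a closed
periodic set $L\subset U$, such that $b+\mu\ge c$ in $U$ and $w_i\ge c$ outside
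$L$. The choice $L=U=\R^N$ is allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le q<\infty$, every $v\in W^{1,q}(\Oe)$ has an extension
$\tilde v\in W^{1,q}(\Om)$, constructed cell by cell, with
$\|D\tilde v\|_{L^q(\Om)}\le C\|Dv\|_{L^q(\Oe)}$ and $C$ independent of $\eps$
\cite{ACDP}.

(a) Let $q=2N/(N+2)\ge1$. H\"older's inequality gives
$\|Dv\|_{L^q}\le C\|\Ne v\|_{L^2}$. Since $\tilde v$ vanishes on $\Gamma_2$, the
Sobolev--Poincar\'e inequality gives $\|\tilde v\|_{L^2}\le C\|D\tilde v\|_{L^q}$.

(b) Fix a ball $B\Subset U\cap\Ys$ and a smooth periodic $\chi$, $0\le\chi\le1$,
with $\chi=0$ on $L\cup B$ and $\chi=1$ outside $U$. For smooth $v$ let
$z\in H^1(\Om)$ be the extension of $\chi^\eps v$. For a fixed large $R$ and
small $\eps$, the Lipschitz domain $\Om$ is covered, with bounded overlap, by
subsets that are uniformly bi-Lipschitz images of a cube of side $R\eps$ and
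contain a complete cell. On a fixed proportion of each subset $z$ vanishes, so
Poincar\'e's inequality gives
\[
 \int_\Om z^2\le C\eps^2\int_\Om|Dz|^2
 \le C\eps^2\int_{\Oe}|\Ne v|^2+C\int_{\Oe\cap\eps U}v^2 .
\]
Since $v=z$ in $\Oe\setminus\eps U$, (C7) follows by density.
\end{proof}

\begin{remark}[Comparison of hypotheses and an example]\label{rem:examples}
With $\mu=0$, conditions (C2)--(C5) restate $(H_2)$--$(H_6)$. The first line of
(C6) is $(H_7)$, and the second follows from $(H_1)$ and $(H_8)$ by
\cite[Lemma~4.1]{DKT}. Hypothesis $(H_1)$ implies (C1) and, by
Lemma~\ref{lem:C7}(a), also (C7). Under $(H_9)$, taking $\xi=\bar\xi$ shows that
$A_0$ is nondecreasing, and (C3) then gives (C8) with $\omega(\rho)=3c_1\rho$.

Now let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis, let $y_0\in\Ys$,
and consider the Richards-type flux
\[
 A=\mathfrak m(y,\tau,r)\,W(y)(\xi+\mathbf e_N),\qquad
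 w_i(y)=\exp\bigl(-1/\dist(y,y_0+\ZN)\bigr).
\]
Here $\mathfrak m$ lies between two positive constants and is uniformly
H\"older continuous of exponent $1/2$ in $r$. Let either $A_0=0$ and $b$ be the
indicator of a small ball about $y_0$, or $A_0=r$ and $b$ be arbitrary in (C2).
Then (C1)--(C5) and (C7) hold with $\Sigma=y_0+\ZN$. Every
$g\in L^2(S\times Z)$ with zero mean on $S$ is allowed in (C6), by the trace and
Poincar\'e inequalities in $\Ys$ minus a small ball about $y_0$. Young's
inequality bounds the left side of (C8) below by
$-C|\mathfrak m(r)-\mathfrak m(\bar r)|^2(1+|\bar e|)^2$, so (C8) holds too.

In this example no negative power of $w_i$ is integrable. Moreover $(H_9)$ fails
at every point where $\mathfrak m(r)>\mathfrak m(\bar r)$: take
$\bar\xi+\mathbf e_N=\rho(\xi+\mathbf e_N)$ with
$1<\rho<\mathfrak m(r)/\mathfrak m(\bar r)$ and let $|\xi|\to\infty$.
\end{remark}

\subsection{The constrained time derivative}\label{sec:time}

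In this subsection $(V,K,\beta)$ is either $(V_\eps,K_\eps,b^\eps)$ or
$(V_0,K_0,\bb)$. Write $(v,z)_\beta=\int\beta vz\,dx$,
$|v|_\beta^2=(v,v)_\beta$ and $X=L^2(0,T;V)$. Let $\cK$ be the set of $K$-valued
elements of $X$, and $\cD=\{v\in\cK\cap H^1(0,T;V):v(0)=0\}$. Let $\cL$ be the
set of pairs $(z,G)\in\cK\times X'$ such that
\begin{equation}\label{eq:L}
 \langle G,v-z\rangle_X\le\int_0^T(v',v-z)_\beta\,dt\qquad\forall\,v\in\cD .
\end{equation}
For $z\in\cK$ and $h>0$ put $z_{[h]}(t)=h^{-1}\int_0^te^{(t'-t)/h}z(t')\,dt'$.
This is an average of $0$ and of values of $z$, and $hz_{[h]}'=z-z_{[h]}$. Hence
\begin{equation}\label{eq:exp}
 z_{[h]}\in\cD,\qquad (z_{[h]}',z_{[h]}-z)_\beta\le0\ \text{ a.e.},\qquad
 z_{[h]}\to z\ \text{ in }X\text{ as }h\to0 .
\end{equation}

For $n\ge1$ let $t_i=iT/n$ and $\Delta_i=(t_{i-1},t_i]$. Let $\cL_n$ be the set
of pairs $(z,G)\in\cK\times X'$ such that $z$ has a constant value $z^i$ on each
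$\Delta_i$ and, with $z^0=0$,
\begin{equation}\label{eq:Ln}
 \int_{\Delta_i}\langle G,v-z^i\rangle\,dt\le(z^i-z^{i-1},v-z^i)_\beta
 \qquad\forall\,v\in K,\ 1\le i\le n.
\end{equation}
We record two consequences. Given $v\in\cK\cap H^1(0,T;V)$, let $v_n$ equal
$v(t_i)$ on $\Delta_i$, so that $v_n\to v$ in $X$. Test \eqref{eq:Ln} with
$v(t_i)$, use $(d-\bar d,d)_\beta\ge\frac12|d|_\beta^2-\frac12|\bar d|_\beta^2$,
and sum. This gives
\begin{equation}\label{eq:disc-energy}
 \tfrac12|v(t_i)-z^i|_\beta^2-\tfrac12|v(0)|_\beta^2\le
 \int_0^{t_i}\bigl[(v',v_n-z)_\beta-\langle G,v_n-z\rangle\bigr]dt .
\end{equation}
Next let $p\in\mathcal P$ and $v\in K$. For small $\lambda>0$, the trace of
$z^i-\lambda p(z^i-v)$ lies between those of $z^i$ and $v$, so this function
belongs to $K$. By the convexity of $j_p$ and \eqref{eq:Ln},
\begin{equation}\label{eq:disc-entropy}
 \int\beta\bigl[j_p(z^i-v)-j_p(z^{i-1}-v)\bigr]dx
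 \le\bigl(z^i-z^{i-1},p(z^i-v)\bigr)_\beta
 \le\int_{\Delta_i}\langle G,p(z^i-v)\rangle\,dt .
\end{equation}

\begin{lemma}\label{lem:approx}
Every $(z,G)\in\cL$ is the strong limit in $X\times X'$ of pairs
$(z_n,G_n)\in\cL_n$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the Riesz map of $X$. We require $(z_n,G_n)\in\cL_n$ with
$G_n=G+\mathcal R(z-z_n)$. At each step this amounts to minimizing a coercive
quadratic functional over $K$, so $z_n$ exists. Taking $v=0$ in
\eqref{eq:disc-energy} gives $\langle G_n,z_n\rangle_X\ge0$, so $(z_n)$ is
bounded. Suppose $z_n\wto\hat z$ along a subsequence, and put
$\bar z=(z+\hat z)/2\in\cK$. Add \eqref{eq:L} and \eqref{eq:disc-energy}, with
$i=n$ and $v=\bar z_{[h]}$:
\[
 \limsup_n\langle G_n,v-z_n\rangle_X+\langle G,v-z\rangle_X
 \le2\int_0^T(v',v-\bar z)_\beta\,dt\le0 .
\]
As $h\to0$ the terms containing $G$ cancel, and we are left with
$\limsup_n(z-z_n,\bar z-z_n)_X\le0$. Therefore
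\[
 \limsup_n\|z-z_n\|_X^2\le\tfrac12\|z-\hat z\|_X^2
 \le\tfrac12\liminf_n\|z-z_n\|_X^2 .
\]
Thus $z_n\to z$, and hence $G_n\to G$.
\end{proof}

\begin{proposition}\label{prop:L}
Let $(z,G),(\bar z,\bar G)\in\cL$, $v\in\cK\cap H^1(0,T;V)$,
$\zeta\in H^1_0(\Om)$ and $p\in\mathcal P$. For a.e.\ $t$ and all $h\in(0,T)$,
\begin{gather}
 \tfrac12|v(t)-z(t)|_\beta^2-\tfrac12|v(0)|_\beta^2
 \le\int_0^t\bigl[(v',v-z)_\beta-\langle G,v-z\rangle\bigr],\label{eq:energy}\\
 (z(t),\zeta)_\beta=\int_0^t\langle G,\zeta\rangle,\label{eq:balance}\\
 \int\beta\,j_p(z(t)-\bar z(t))\,dx\le\int_0^t\langle G-\bar G,p(z-\bar z)\rangle,
 \label{eq:kato}\\
 \int_0^{T-h}|z(t'+h)-z(t')|_\beta^2\,dt'\le4h\|G\|_{X'}\|z\|_X .\label{eq:transl}
\end{gather}
For pairs in $\cL_n$, \eqref{eq:kato} holds at the nodes $t_i$ and
\eqref{eq:transl} holds for all $h$.
\end{proposition}

\begin{proof}
Consider first pairs in $\cL_n$. Testing \eqref{eq:Ln} with $z^i\pm\zeta$ gives
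\eqref{eq:balance} at the nodes. Apply the second inequality in
\eqref{eq:disc-entropy} to $z$ with $v=\bar z^i$, and to $\bar z$ with $v=z^i$
and the function $r\mapsto-p(-r)$. For $d=z-\bar z$ the sum reads
\[
 (d^i-d^{i-1},p(d^i))_\beta\le\int_{\Delta_i}\langle G-\bar G,p(d^i)\rangle\,dt .
\]
Convexity of $j_p$ and summation give \eqref{eq:kato} at the nodes.

With $p(r)=r$ and $v=z^i$, the steps $i+1,\dots,i+m$ of \eqref{eq:disc-entropy}
give
\[
 \tfrac12|z^{i+m}-z^i|_\beta^2\le
 \sum_{l=1}^m\int_{\Delta_{i+l}}\langle G,z^{i+l}-z^i\rangle\,dt .
\]
Multiplying by $T/n$ and summing over $1\le i\le n-m$ proves \eqref{eq:transl}
for $h=t_m$. Both sides of \eqref{eq:transl} are affine in $h$ between
consecutive nodes, so it holds for all $h$.

For pairs in $\cL$, pass to the limit in these relations and in
\eqref{eq:disc-energy}, using Lemma~\ref{lem:approx}. Along a subsequence the
approximations converge in $V$ for a.e.\ $t$. The functions $p(z_n-\bar z_n)$
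are bounded in $X$ and converge in $L^2$, hence weakly in $X$, while
$G_n-\bar G_n$ converges strongly.
\end{proof}

\subsection{Space--time unfolding}\label{sec:unfolding}

We use the space--time form of the unfolding operator of \cite{CDDGZ}. Let
$\widehat Q_\eps$ be the union of the cells $\eps(k+Y)\times\eps^2(l+Z)\subset Q$
with $k\in I_\eps$, $l\in\mathbb Z$. For $(x,t)$ in such a cell and
$(y,\tau)\in\cC$, set $\Te v(x,t,y,\tau)=v(\eps(k+y),\eps^2(l+\tau))$. Set
$\Te v=0$ for all other $(x,t)$, and put $R_\eps=\Qe\setminus\widehat Q_\eps$.
Then $\Te$ is linear and multiplicative, $|Q\setminus\widehat Q_\eps|\to0$, and
\[
 \int_{Q\times\cC}\Te v=\int_{\Qe\setminus R_\eps}v .
\]
For fixed $v\in L^2(Q)$ we have $\Te v\to v$ in $L^2(Q\times\cC)$, by density of
continuous functions. For bounded sequences, weak convergence of $\Te v_\eps$ is
weak two-scale convergence of $\mathbf 1_{\Oe}v_\eps$.

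\subsection{Identification of nonlinear limits}

Let $\Lambda$ be a bounded measurable subset of a Euclidean space. A pair of
Carath\'eodory functions $\sa_0(\cdot,r)$, $\sa(\cdot,r,e)$ on $\Lambda$ is
\emph{admissible} if $\sa$ is monotone in $e$ and, for some $c,C>0$ and
$1\le\sk\in L^2(\Lambda)$,
\begin{equation}\label{eq:adm}
 |\sa_0|\le C(\sk+|r|),\qquad|\sa|\le C(\sk+|r|+|e|),\qquad
 \sa_0r+\sa\cdot e\ge c|e|^2-\sk|r|-\sk^2 .
\end{equation}
The next lemma is a variant of the Minty and Leray--Lions arguments
\cite[Chapter~2]{Lions}. As in \cite{Browder}, a pointwise lower bound replaces
the compactness of the states in $L^2$.

\begin{lemma}\label{lem:minty}
Let $(\sa_0,\sa)$ be admissible. Suppose that $r_n\to r$ in measure and that
$r_n\wto r$, $e_n\wto e$, $\sa(r_n,e_n)\wto J$ in $L^2(\Lambda)$. Then
$\sa_0(r_n)\wto\sa_0(r)$ in $L^2$. Put
\[
 q_n=\sa_0(r_n)r_n+\sa(r_n,e_n)\cdot e_n,\qquad q=\sa_0(r)r+J\cdot e .
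\]
If $\limsup\int q_n\le\int q$, then $J=\sa(r,e)$ and $q_n\wto q$ in
$L^1(\Lambda)$. If moreover $\sa$ is strictly monotone, then $e_n\to e$ in $L^2$.
\end{lemma}

\begin{proof}
The first claim follows from boundedness and convergence in measure. For the
others it suffices to argue along a subsequence with $r_n\to r$ a.e. Choose
increasing sets $\Lambda_l$, with $|\Lambda\setminus\Lambda_l|\to0$, on which the
convergence is uniform. In $L^2(\Lambda_l)$ we have $\sa_0(r_n)\to\sa_0(r)$, and
$\sa(r_n,\bar e)\to\sa(r,\bar e)$ for each $\bar e\in L^2$. Put
\[
 d_n=[\sa(r_n,e_n)-\sa(r_n,e)]\cdot(e_n-e)\ge0 .
\]
Expanding the product shows that $q_n-d_n\wto q$ in $L^1(\Lambda_l)$. By
\eqref{eq:adm}, $|q_n|\le q_n+2\sk|r_n|+2\sk^2$. Hence
\[
 \limsup_n\Bigl(\int_{\Lambda_l}d_n+\int_{\Lambda\setminus\Lambda_l}|q_n|\Bigr)
 \le\int_{\Lambda\setminus\Lambda_l}|q|+C\|\sk\|_{L^2(\Lambda\setminus\Lambda_l)},
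\]
and the right side tends to zero as $l\to\infty$. Since the sets increase,
$d_n\to0$ in every $L^1(\Lambda_l)$, and $q_n\wto q$ in $L^1(\Lambda)$. We may now
pass to the limit in the monotonicity inequality and get
$\int_{\Lambda_l}[J-\sa(r,\bar e)]\cdot(e-\bar e)\ge0$. Taking
$\bar e=e\pm\lambda\zeta$ and letting $\lambda\downarrow0$ gives $J=\sa(r,e)$.

Let $\sa$ be strictly monotone. We may assume $d_n\to0$ a.e. Suppose that
$|e_n-e|\ge\rho>0$ along a subsequence at some point, and that
$\zeta_n=\rho(e_n-e)/|e_n-e|\to\zeta$ there. By monotonicity,
\[
 d_n\ge[\sa(r_n,e+\zeta_n)-\sa(r_n,e)]\cdot\zeta_n
 \to[\sa(r,e+\zeta)-\sa(r,e)]\cdot\zeta>0 .
\]
Thus $e_n\to e$ a.e. The functions $c|e_n|^2\le q_n+\sk|r_n|+\sk^2$ are
equi-integrable, so Vitali's theorem applies.
\end{proof}

\section{The microscopic problem: uniform estimates and solvability}\label{sec:micro}

We use Section~\ref{sec:time} with $V=V_\eps$. Put $\Psi=\Phi-\Phi(0)$ and
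\begin{gather*}
 \sa_0(x,t,r)=A_0^\eps(r+\Psi)+b^\eps\partial_t\Psi-f,\qquad
 \sa(x,t,r,e)=a^\eps(r+\Psi,e+\Ne\Psi)-F_\eps,\\
 \sk_\eps=C_*\bigl(\kappa^\eps+|F_\eps|+|f|+|\Psi|+|D\Psi|+|\partial_t\Psi|\bigr).
\end{gather*}
By periodicity, the family $(\sk_\eps^2)$ is equi-integrable on $Q$. Let
$\alpha(r)=2+\arctan r>0$. For $0\le\delta\le1$ set
$\sa_0^\delta=\sa_0+\delta\alpha$ and
\[
 \langle\cN_\delta(t)z,v\rangle=\int_{\Oe}\bigl[\sa_0^\delta(z)v+\sa(z,\Ne z)\cdot\Ne v\bigr]dx .
\]
For $C_*$ large, (C3)--(C5) and Young's inequality show that
$(\sa_0^\delta,\sa)$ is admissible on $\Qe$ with $\sk=\sk_\eps$, and that
\begin{equation}\label{eq:coercive}
 \sa_0^\delta r+\sa\cdot e\ge c(|e|^2+\mu^\eps r^2)-\sk_\eps|r|-\sk_\eps^2 .
\end{equation}
The constants do not depend on $\eps$ or $\delta$. Under (C8), the pair
$(\sa_0,\sa)$ satisfies (C8) with $\sk_\eps$ in place of $\kappa$. Finally,
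$u_\eps$ is a microscopic solution if and only if $z_\eps=u_\eps-\Psi$ satisfies
$(z_\eps,-\cN_0z_\eps)\in\cL$.

\begin{remark}\label{rem:equiv}
The definition in \cite[Section~3]{DKT} contains \eqref{eq:micro} and further
requirements. One is the inequality on every interval $(0,t)$, for comparisons
with arbitrary initial value. It follows from \eqref{eq:energy} by extending
$v-\Psi$ as a constant beyond $t$, since the right side is continuous in $t$. The
others are the interior balance and the initial condition in $H^{-1}(\Om)$, which
follow from \eqref{eq:balance}. So the two definitions agree.
\end{remark}

\begin{lemma}\label{lem:estimates}
Let $(z,-\cN_\delta z)$ belong to $\cL$ or to $\cL_n$. Then, for $0<h<T$ and
$M\ge0$,
\begin{gather}
 \|z\|_X\le C,\qquad\int_0^{T-h}\!\int_{\Oe}b^\eps|z(t+h)-z(t)|^2\le Ch,\label{eq:bounds}\\
 \int_{\Qe}(|z|-M)_+^2\le C\,\|\sk_\eps+M\|_{L^2(\{|z|>M\})},\label{eq:tail}
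\end{gather}
with $C$ independent of $\eps,\delta,n,h,M$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:kato} with $(\bar z,\bar G)=(0,0)$ and
$p(r)=(|r|-M)_+\operatorname{sgn}r$, for which $j_p=p^2/2$. On $\{|z|>M\}$,
\eqref{eq:coercive} and $|z-p(z)|=M$ give
\[
 \sa_0^\delta p(z)+\sa\cdot\Ne p(z)\ge
 c\bigl(|\Ne p(z)|^2+\mu^\eps p(z)^2\bigr)-C(\sk_\eps+M)(\sk_\eps+|z|).
\]
Elsewhere the left side vanishes. Together with (C7), this yields
\[
 \|p(z)\|_X^2\le C\int_{\{|z|>M\}}(\sk_\eps+M)(\sk_\eps+|z|).
\]
The case $M=0$ bounds $z$ in $X$, and hence $\cN_\delta z$ in $X'$. Then
\eqref{eq:transl} completes \eqref{eq:bounds}, and Cauchy--Schwarz gives
\eqref{eq:tail}.
\end{proof}

For the rest of this section $\eps$ is fixed and $\sk=\sk_\eps$.

\begin{lemma}\label{lem:closure}
Let $0\le\delta\le1$.
\begin{enumerate}
\item[(a)] For every $n$ there is $z_n$ with $(z_n,-\cN_\delta z_n)\in\cL_n$.
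\item[(b)] Along a sequence $n\to\infty$, let $(z_n,G_n)\in\cL_n\cup\cL$. Suppose
that $z_n$ is bounded in $X$, $z_n\to z$ in measure, and
$G_n+\cN_\delta z_n\to0$ in $X'$. Then $(z,-\cN_\delta z)\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Step $i$ is a variational inequality on $K_\eps$ for the operator
$\mathcal Mv=(v,\cdot)_\beta+\int_{\Delta_i}\cN_\delta(t)v\,dt$. By
\cite[Chapter~2, Theorem~8.2]{Lions}, such an inequality on a closed convex set
containing $0$ is solvable if $\mathcal M$ is bounded and pseudomonotone and
$\langle\mathcal Mv,v\rangle/\|v\|\to\infty$ as $\|v\|\to\infty$. Boundedness is
clear, and coercivity follows from \eqref{eq:coercive} and (C7).

Let $v_l\wto v$ in $V_\eps$ with $\limsup\langle\mathcal Mv_l,v_l-v\rangle\le0$.
Then $v_l\to v$ in measure by Lemma~\ref{lem:space}, and
$\liminf(v_l,v_l-v)_\beta\ge0$. So Lemma~\ref{lem:minty} applies on
$\Oe\times\Delta_i$, along every subsequence on which the fluxes converge weakly.
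It gives $\liminf\langle\mathcal Mv_l,v_l-\zeta\rangle\ge
\langle\mathcal Mv,v-\zeta\rangle$ for all $\zeta\in V_\eps$, which is
pseudomonotonicity.

(b) We have $z_n\wto z\in\cK$. We may assume that the fluxes converge weakly, so
that $\cN_\delta z_n\wto H$ in $X'$. By \eqref{eq:disc-energy} or \eqref{eq:L},
\[
 \limsup_n\langle\cN_\delta z_n,z_n\rangle_X\le
 \langle H,v\rangle_X+\int_0^T(v',v-z)_\beta\,dt\qquad\forall\,v\in\cD .
\]
Taking $v=z_{[h]}$ and $h\to0$ bounds the left side by $\langle H,z\rangle_X$. By
Lemma~\ref{lem:minty}, $H=\cN_\delta z$ and the left side equals
$\langle H,z\rangle_X$. The display is then \eqref{eq:L}.
\end{proof}

Under (C8), the divergence of $\int_0d\rho/\omega$ provides, for each
$\eta\in(0,1)$, a function $p_\eta\in\mathcal P\cap C^1(\R)$ with
\begin{equation}\label{eq:peta}
 p_\eta'\in C_c((0,\eta)),\qquad\int p_\eta'=1,\qquad\omega\,p_\eta'\le\eta .
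\end{equation}
Where $b^\eps$ vanishes, \eqref{eq:bounds} gives no control of oscillations in
time. The next lemma excludes them when $\delta>0$.

\begin{lemma}\label{lem:doubling}
Assume {\rm(C8)} and $\delta>0$. Then the sequence $(z_n)$ of
Lemma~\ref{lem:closure}{\rm(a)} has a subsequence converging a.e.\ in $\Qe$.
\end{lemma}

\begin{proof}
For $-3<t\le0$ set $z_n=0$, $\sa=0$,
$\sa_0^\delta(r)=\delta(\alpha(r)-\alpha(0))$ and $\sk=1$. Then
$\cN_\delta z_n=0$ for these times. The functions $U_n=\sk+|z_n|+|\Ne z_n|\ge1$
are bounded in $L^2(\Oe\times(-3,T))$. Along a subsequence, $U_n\wto U$ and
$\alpha(z_n)\wto\bar\alpha$ in that space.

\emph{Step 1: doubling the time variable.} Let $p(r)=p_\eta(r)-p_\eta(-r)$, which
is odd. Let $v\in K_\eps$ and $0\le\phi\in C_c^1((-3,T))$. Multiply
\eqref{eq:disc-entropy} by $\phi(t_{i-1})$ and sum by parts:
\begin{equation}\label{eq:entropy}
 -\int_{-3}^T\phi'\int_{\Oe}b^\eps j_p(z_n-v)\,dx\,dt\le
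 -\sum_{i=1}^n\phi(t_{i-1})\int_{\Delta_i}\langle\cN_\delta z_n,p(z_n-v)\rangle\,dt .
\end{equation}
Choose $\chi\in C_c^1((-2,T))$, $0\le\chi\le1$, nonincreasing on $[-1,T)$. Let
$\rho_\lambda\ge0$ be a mollifier supported in $(-\lambda,\lambda)$, with
$\lambda<1$ so small that $\psi(t,t')=\chi(t)\rho_\lambda(t-t')$ is supported in
$(-3,T)^2$.

Apply \eqref{eq:entropy} with $v=z_m(t')$ and $\phi=\psi(\cdot,t')$, and integrate
in $t'$. Do the same with the roles of $(n,t)$ and $(m,t')$ exchanged, and add.
The sum of the left sides is
\[
 -\iiint\chi'(t)\rho_\lambda(t-t')\,b^\eps j_p\bigl(z_n(t)-z_m(t')\bigr)\,dx\,dt\,dt'\ge0,
\]
because both states vanish wherever $\chi'(t)\rho_\lambda(t-t')>0$. On the right,
replacing the nodal values of $\psi$ by its actual values costs
$C_{\eta,\lambda}(1/n+1/m)$, by \eqref{eq:bounds}. Write
$(r,e)=(z_n,\Ne z_n)(x,t)$ and $(\bar r,\bar e)=(z_m,\Ne z_m)(x,t')$, and omit
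$x$. We obtain
\begin{equation}\label{eq:doubled}
 \iiint\psi H\,dx\,dt\,dt'\le C_{\eta,\lambda}\Bigl(\frac1n+\frac1m\Bigr),
\end{equation}
where
\[
 H=[\sa_0^\delta(t,r)-\sa_0^\delta(t',\bar r)]\,p(r-\bar r)
 +p'(r-\bar r)\,[\sa(t,r,e)-\sa(t',\bar r,\bar e)]\cdot(e-\bar e).
\]

\emph{Step 2: lower bounds for $H$.} Fix $M>1$ and let $E_n=\{(x,t):U_n>M\}$, so
that $|E_n|\le CM^{-2}$. Let $o_M(x,t,t')$ be the maximum of
$|(\sa_0^\delta,\sa)(x,t,\cdot)-(\sa_0^\delta,\sa)(x,t',\cdot)|$ on the compact set
$\mathbb B=\{|r|+|e|\le M\}$. The coefficients define an element of
$L^2(\Oe\times(-3,T);C(\mathbb B)^{N+1})$. By continuity of translations in that
space,
\[
 \varpi_M(\lambda):=\Bigl(\iiint\psi\,o_M^2\Bigr)^{1/2}\to0\qquad(\lambda\to0).
\]
Below, $U_n$ is evaluated at $(x,t)$ and $U_m$ at $(x,t')$. If $(x,t)\notin E_n$,
replace $t$ by $t'$ in the coefficients and use (C8) and \eqref{eq:peta}. Since
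$\alpha$ is $1$-Lipschitz and $|p|=1$ outside $(-\eta,\eta)$,
\[
 H\ge\delta|\alpha(r)-\alpha(\bar r)|-\eta-\eta(U_n+U_m)^2-C_{\eta,M}\,o_MU_m .
\]
If $(x,t)\in E_n$, use the growth bounds and the inequality
$\sa\cdot e\ge-C(\sk^2+r^2)$, which follows from \eqref{eq:adm}. Where
$p'(r-\bar r)\ne0$ we have $r^2+\bar r^2\le1+2|r\bar r|\le3U_nU_m$. As $\alpha$ is
bounded, this gives
\[
 H\ge\delta|\alpha(r)-\alpha(\bar r)|-C_\eta\bigl(U_nU_m+\sk(t)^2+\sk(t')^2\bigr).
\]

\emph{Step 3: passage to the limit.} Insert these bounds in \eqref{eq:doubled}.
By Jensen's inequality,
$\iiint\psi|\alpha(r)-\alpha(\bar r)|\ge\iint\chi|\alpha(z_n)-\rho_\lambda*\alpha(z_m)|$,
with convolution in time. Let first $m\to\infty$, using weak lower semicontinuity
in this term and $U_m\wto U$ in the integral over $E_n$. Then let $n\to\infty$.
The result is
\begin{align*}
 \delta\limsup_n\iint\chi\,|\alpha(z_n)-\rho_\lambda*\bar\alpha|
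 &\le C\eta+C_{\eta,M}\varpi_M(\lambda)\\
 &\quad+C_\eta\sup_n\Bigl(\|\rho_\lambda*U\|_{L^2(E_n)}
 +\int_{E_n}(\sk^2+\rho_\lambda*\sk^2)\Bigr).
\end{align*}
Letting $\lambda\to0$ removes $\varpi_M$ and the convolutions. Letting next
$M\to\infty$ removes the last term, since $|E_n|\le CM^{-2}$. Finally let
$\eta\to0$. We get $\iint\chi|\alpha(z_n)-\bar\alpha|\to0$ for every $\chi$ as
above. So a subsequence of $z_n$ converges a.e.\ in $[-\infty,\infty]$, and the
limit is finite by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}{\rm(i)}]
Suppose first that $b>0$ a.e., and take $\delta=0$ in
Lemma~\ref{lem:closure}(a). Split $\Oe$ into $\{b^\eps\ge\eta\}$ and
$\{b^\eps<\eta\}$. By \eqref{eq:bounds}, the time translates of $z_n$ then
converge to $z_n$ in $L^1$, uniformly in $n$. Space translations are controlled
locally in $\Oe\setminus\eps\Sigma$ by Lemma~\ref{lem:space}. By the
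Kolmogorov--Riesz theorem a subsequence converges in measure, and
Lemma~\ref{lem:closure}(b) gives a solution.

Now assume (C8). Lemmas~\ref{lem:closure} and \ref{lem:doubling} give $z_\delta$
with $(z_\delta,-\cN_\delta z_\delta)\in\cL$ for every $\delta\in(0,1]$. Let
$\delta<\delta'$ and $d=z_{\delta'}-z_\delta$. By \eqref{eq:kato} with
$p=p_\eta$, (C8) and \eqref{eq:peta},
\[
 \int_{\Qe}\bigl[\delta'\alpha(z_{\delta'})-\delta\alpha(z_\delta)\bigr]p_\eta(d)\le C\eta .
\]
The bracket is positive on $\{d>0\}$. Letting $\eta\to0$ shows that $d\le0$ a.e.
Thus $z_\delta$ increases as $\delta\downarrow0$. Being bounded in $X$, it
converges in measure. Lemma~\ref{lem:closure}(b), applied to $\cN_0$, shows that
the limit $z$ satisfies $(z,-\cN_0z)\in\cL$.
\end{proof}

\section{Weighted space--time two-scale compactness}\label{sec:compact}

Fix a ball $B_0\Subset O\cap Y$, and let $v_{B_0}$ be the mean of $v$ over it.
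Since $O$ is open and connected, every compact $L\subset O$ lies, together with
$\overline{B_0}$, in a smooth connected open set $U_L\Subset O$. The Poincar\'e
inequality in $W^{1,1}(U_L)$ and (C1) give
\begin{equation}\label{eq:local}
 \int_L|v-v_{B_0}|\,dy\le C_L\|\nabla_yv\|_{L^2(U_L)}\qquad
 \forall\,v\in W^{1,1}_{\rm loc}(O).
\end{equation}
Taking $L=\mathbf e_i+\overline{B_0}$ and $v=\xi\cdot y+\psi$, we find
\begin{equation}\label{eq:nondeg}
 |\xi|\le C\|W^{1/2}\xi+\nabla_y\psi\|_{L^2(\Ys)}\qquad
 \forall\,\xi\in\R^N,\ \psi\in C^\infty_\#(Y).
\end{equation}

\begin{lemma}\label{lem:averages}
Let $O^\eps=\eps O\times(0,T)$. Let $v_\eps$ be uniformly bounded functions on
$O^\eps$, vanishing outside a fixed bounded set, with
$v_\eps(t)\in W^{1,1}_{\rm loc}(\eps O)$ and $\|\Ne v_\eps\|_{L^2(O^\eps)}\le C$.
\begin{enumerate}
\item[(a)] If $\int_0^{T-h}\int_{\eps O}b^\eps|v_\eps(t+h)-v_\eps(t)|^2\le Ch$ for
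all $h$, then $\|v_\eps-v\|_{L^1(O^\eps)}\to0$ along a subsequence, for some
$v\in L^1(\R^N\times(0,T))$.
\item[(b)] If $v\in L^1(\R^N\times(0,T))$ and $\|v_\eps-v\|_{L^1(O^\eps)}\to0$, then
$v\in L^2(0,T;H^1(\R^N))$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each cube $\eps(k+Y)$, let $\bar v_\eps(t)$ be the mean of $v_\eps(t)$ over
$\eps(k+B_0)$. Rescale \eqref{eq:local} and sum over $k$; the sets $k+U_L$ have
bounded overlap. With $L=\mathbf e_i+\overline{B_0}$ this gives
\begin{equation}\label{eq:diffquot}
 \|\bar v_\eps(\cdot+\eps\mathbf e_i,\cdot)-\bar v_\eps\|_{L^2(\R^N\times(0,T))}\le C\eps .
\end{equation}
With $L\subset O\cap Y$ it gives
$\|v_\eps-\bar v_\eps\|_{L^1(O^\eps)}\le C_L\eps+C|\Ys\setminus L|$. Since
$|\Sigma|=0$, it follows that $\|v_\eps-\bar v_\eps\|_{L^1(O^\eps)}\to0$.

(a) As $\bar v_\eps(t)$ is constant on cubes, \eqref{eq:diffquot} implies
$\|\bar v_\eps(\cdot+x',\cdot)-\bar v_\eps\|_{L^1}\le C(|x'|+\eps)$. For the same
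reason,
\[
 \bb\int_0^{T-h}\!\int_{\R^N}|\bar v_\eps(t+h)-\bar v_\eps(t)|
 =\int_0^{T-h}\!\int_{\eps O}b^\eps|\bar v_\eps(t+h)-\bar v_\eps(t)|\le C\sqrt h+o(1),
\]
where $o(1)\to0$ as $\eps\to0$, uniformly in $h$. By the Kolmogorov--Riesz
theorem, the sequence $(\bar v_\eps)$ is precompact in $L^1$.

(b) For continuous, compactly supported $\phi$ we have
$\int_{O^\eps}\bar v_\eps\phi=\theta\int\bar v_\eps\phi+o(1)$ and
$\int_{O^\eps}v\phi\to\theta\int v\phi$. Hence $\bar v_\eps\wto v$ in $L^2$. The
difference quotients of step $\eps$ converge to $D_iv$ in distributions, and they
are bounded in $L^2$ by \eqref{eq:diffquot}.
\end{proof}

The duality argument in Step~3 below follows \cite{Zh00} and
\cite[Theorem~5.2]{DKT}. The difference is that it is applied to the pair
$(P,\Pi)$.

\begin{theorem}\label{thm:compact}
Let $u_\eps$ be microscopic solutions along a sequence $\eps\to0$. There are a
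subsequence, a function $u_0\in L^2(0,T;V_0)$ with $\gamma_0u_0\le\varphi$ on
$\Gamma_1\times(0,T)$, and $(P,\Pi)\in L^2(Q;\cG)$, such that
$\|u_\eps-u_0\|_{L^2(\Qe)}\to0$ and \eqref{eq:conv-grad} holds. Moreover,
\begin{equation}\label{eq:fast}
 \frac1\eps\int_{\Qe}\phi\,\sqrt{b^\eps}\,u_\eps\Theta^\eps\to
 \int_{Q\times\cC}\phi\,\Pi\,\Theta\qquad
 \forall\,\phi\in C_c^\infty(Q),\ \Theta\in L^2_0(\cC),
\end{equation}
where functions on $\cC$ are extended by zero to $Y\times Z$ and then
periodically.
\end{theorem}

\begin{proof}
\emph{Step 1: the states.} Let $z_\eps=u_\eps-\Psi$, and note that
$\Om\cap\eps O\subset\Oe$. By \eqref{eq:bounds}, Lemma~\ref{lem:averages}(a)
applies to $\phi\arctan z_\eps$ for each $\phi\in C_c^\infty(\Om)$. After a
diagonal extraction, $\arctan\Te z_\eps$ converges in $L^1(Q\times\cC)$ and
a.e.\ to a function of $(x,t)$ alone. By Fatou's lemma, $\Te z_\eps\to z_0$
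a.e.\ for some $z_0\in L^2(Q)$. Consequently
\[
 \limsup_{\eps\to0}|\{|z_\eps|>M\}|\le|\{|z_0|\ge M\}|=o(M^{-2})\qquad(M\to\infty).
\]
By \eqref{eq:tail} and the equi-integrability of $\sk_\eps^2$, we get
$\lim_{M\to\infty}\limsup_\eps\int(|z_\eps|-M)_+^2=0$. So $(z_\eps^2)$ is
equi-integrable. Hence $\Te z_\eps\to z_0$ in $L^2$ and
$\|z_\eps\|_{L^2(R_\eps)}\to0$. With $u_0=z_0+\Psi$, it follows that
$\Te u_\eps\to u_0$ in $L^2$ and $\|u_\eps-u_0\|_{L^2(\Qe)}\to0$.

\emph{Step 2: the fast time.} Put
$\Pi_\eps=\eps^{-1}\sqrt b\,(\Te u_\eps-\langle\Te u_\eps\rangle)$. For
$\psi\in L^2(Z)$,
\[
 \int_Z|\psi-\langle\psi\rangle|^2\,d\tau=\int_0^1\!\int_0^{1-h}|\psi(\tau+h)-\psi(\tau)|^2\,d\tau\,dh .
\]
Hence, by \eqref{eq:bounds} and $\partial_t\Psi\in L^2(Q)$,
\[
 \|\Pi_\eps\|_{L^2(Q\times\cC)}^2\le\frac1{\eps^2}\int_0^1\!\int_0^{T-\eps^2h}\!\!
 \int_{\Oe}b^\eps|u_\eps(t+\eps^2h)-u_\eps(t)|^2\,dx\,dt\,dh\le C .
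\]
After extraction, $\Pi_\eps\wto\Pi$ and $\Te\Ne u_\eps\wto E$ in $L^2$. Since
$\langle\Theta\rangle=0$, the left side of \eqref{eq:fast} equals, for small
$\eps$,
\[
 \int_{Q\times\cC}(\Te\phi)\,\Pi_\eps\Theta+\frac1\eps\int_{Q\times\cC}
 \bigl(\Te\phi-\langle\Te\phi\rangle\bigr)\sqrt b\,\langle\Te u_\eps\rangle\,\Theta .
\]
As $|\Te\phi-\langle\Te\phi\rangle|\le C\eps^2$, this proves \eqref{eq:fast}.

\emph{Step 3: the gradients.} Let
$(\Xi,\Theta)\in L^2(\cC)^N\times L^2_0(\cC)$ be orthogonal to $\cG$. By
periodizing test functions we see that $\Div_y(W^{1/2}\Xi)=\sqrt b\,\Theta$ in
$\cD'(\R^{N+1})$. After scaling,
\[
 \int_{\Qe}\bigl(\Xi^\eps\cdot\Ne v+\eps^{-1}\sqrt{b^\eps}\,\Theta^\eps v\bigr)=0
 \qquad\forall\,v\in C_c^\infty(Q).
\]
By density we may take $v=\phi u_\eps$ with $\phi\in C_c^\infty(Q)$. Steps 1 and 2
then give
\begin{equation}\label{eq:dual}
 \int_Q\phi\int_\cC(\Xi\cdot E+\Theta\Pi)=-\int_Qu_0\,D\phi\cdot\int_\cC W^{1/2}\Xi .
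\end{equation}
The vectors $\int_\cC W^{1/2}\Xi$ obtained in this way fill $\R^N$. Indeed, if
$\xi$ is orthogonal to all of them, then $(W^{1/2}\xi,0)\in\cG$, and $\xi=0$ by
\eqref{eq:nondeg}. Therefore \eqref{eq:dual} shows that $Du_0\in L^2(Q)^N$.
Integrate by parts in \eqref{eq:dual}, and let $(\Xi,\Theta)$ run through a
countable dense subset of $\cG^\perp$. With $P=E-W^{1/2}Du_0$, we find
$(P,\Pi)(x,t)\in\cG$ for a.e.\ $(x,t)$.

\emph{Step 4: the boundary conditions.} The function
$\arctan((z_\eps-\Phi(0))_+)$ has zero trace on $\partial\Om\setminus\eps\Sigma$.
Its extension by zero outside $\Om$ therefore belongs to
$W^{1,1}_{\rm loc}(\eps O)$ for a.e.\ $t$. By Step~1 and
Lemma~\ref{lem:averages}(b), the zero extension of $\arctan((z_0-\Phi(0))_+)$
belongs to $L^2(0,T;H^1(\R^N))$. Its trace on $\partial\Om$ must vanish, so
$\gamma_0u_0\le\varphi$ on $\Gamma_1$. The same argument applies to
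$\phi\arctan z_\eps$ whenever $\phi\in C_c^\infty(\R^N)$ and
$\partial\Om\cap\operatorname{supp}\phi\subset\Gamma_2$. Since $\Gamma_2$ is
relatively open, $\gamma_0u_0=0$ on $\Gamma_2$.
\end{proof}

\section{The homogenized problem}\label{sec:limit}

\subsection{The cell problem}

\begin{lemma}\label{lem:skew}
If $(P,\Pi)\in\cG$ and $J\in L^2(\cC)^N$ satisfy \eqref{eq:cell}, then
$\int_\cC J\cdot P=0$.
\end{lemma}

\begin{proof}
Choose smooth periodic $\psi_n$ with
$(\nabla_y\psi_n,\sqrt b(\psi_n-\langle\psi_n\rangle))\to(P,\Pi)$. Let $\rho$ be
an even smooth periodic mollifier in $\tau$. Since $\rho'$ has zero mean,
$\sqrt b\,\partial_\tau(\rho*\psi_n)\to\rho'*\Pi$. Testing \eqref{eq:cell} with
$\rho*\psi_n$ thus gives $\int J\cdot(\rho*P)=\int\Pi\,(\rho'*\Pi)$. The right
side is zero because $\rho'$ is odd. Now let $\rho$ tend to the Dirac mass.
\end{proof}

\begin{proposition}\label{prop:cell}
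For every $r$, the graph $\Ah(r,\cdot)$ is maximal monotone and everywhere
defined. If the flux is strictly monotone, then $P$ is determined by $(r,\xi)$ and
$\Ah$ is single-valued. If {\rm(C8)} holds, $0<|r-\bar r|\le1$,
$\sigma\in\Ah(r,\xi)$ and $\bar\sigma\in\Ah(\bar r,\bar\xi)$, then
\begin{equation}\label{eq:C8hom}
 (\sigma-\bar\sigma)\cdot(\xi-\bar\xi)\ge
 -C\,\omega(|r-\bar r|)(1+|r|+|\xi|+|\bar\xi|)^2 .
\end{equation}
\end{proposition}

\begin{proof}
For a cell solution put $E=W^{1/2}\xi+P$. Lemma~\ref{lem:skew} gives
$\int J\cdot E=\int J\cdot W^{1/2}\xi$. With (C3) and (C4), this yields
\begin{equation}\label{eq:cell-bound}
 \|E\|_{L^2(\cC)}\le C(1+|r|+|\xi|).
\end{equation}
Applied to the difference of two cell solutions, the lemma gives
\begin{equation}\label{eq:cell-diff}
 (\sigma-\bar\sigma)\cdot(\xi-\bar\xi)=\int_\cC[a(r,E)-a(\bar r,\bar E)]\cdot(E-\bar E).
\end{equation}
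Monotonicity, the uniqueness statement and \eqref{eq:C8hom} follow from these two
relations.

For maximality, fix $r$ and $\xi^*\in\R^N$. Let $\mathcal S_n$ be the space of real
trigonometric polynomials in $(y,\tau)$, of degree at most $n$ in each variable,
with $\int_{\Ys}b\psi\,dy=0$ for all $\tau$. We seek
$(\xi_n,\pi_n)\in\R^N\times\mathcal S_n$ such that, with
$E_n=W^{1/2}\xi_n+\nabla_y\pi_n$ and $J_n=a(r,E_n)-F$,
\[
 (\xi_n-\xi^*)\cdot\zeta+\int_\cC\bigl[b\,\partial_\tau\pi_n\,\psi
 +J_n\cdot(W^{1/2}\zeta+\nabla_y\psi)\bigr]=0
 \qquad\forall\,(\zeta,\psi)\in\R^N\times\mathcal S_n .
\]
For $(\zeta,\psi)=(\xi_n,\pi_n)$ the time term vanishes, and the left side is at
least $c(|\xi_n|^2+\|E_n\|_{L^2}^2)-C$. Since $\|\nabla_y\psi\|_{L^2(\cC)}$ is a
norm on $\mathcal S_n$, Brouwer's theorem gives a solution, with $\xi_n$ and $E_n$
bounded. Next take $\zeta=0$, and let $\psi$ be the primitive in $\tau$ of
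$\pi_n-\langle\pi_n\rangle$ with $\langle\psi\rangle=0$. This gives
\[
 \int_\cC b\,|\pi_n-\langle\pi_n\rangle|^2\le\|J_n\|_{L^2}\|\nabla_y\pi_n\|_{L^2}\le C .
\]
After extraction, $\xi_n\to\xi$, $J_n\wto J$ and
$(\nabla_y\pi_n,\sqrt b(\pi_n-\langle\pi_n\rangle))\wto(P,\Pi)\in\cG$.

Equation \eqref{eq:cell} holds for $\psi\in\bigcup_n\mathcal S_n$. It also holds
when $\psi$ depends on $\tau$ alone, because $\int_{\Ys}\sqrt b\,\Pi\,dy=0$. By
density it holds for all $\psi$. Moreover $\xi+\int W^{1/2}J=\xi^*$. Using
Lemma~\ref{lem:skew},
\[
 \int_\cC J_n\cdot E_n=(\xi^*-\xi_n)\cdot\xi_n\to(\xi^*-\xi)\cdot\xi
 =\int_\cC J\cdot(W^{1/2}\xi+P).
\]
Lemma~\ref{lem:minty}, with $r_n=r$, gives $J=a(r,W^{1/2}\xi+P)-F$. Hence
$\xi^*+m_g\in\xi+\Ah(r,\xi)$. Thus $I+\Ah(r,\cdot)$ is onto, which proves
maximality. By \eqref{eq:cell-bound}, $\Ah(r,\cdot)$ is bounded on bounded sets. A
maximal monotone operator with this property is everywhere defined
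\cite[Theorem~2.3]{Br73}.
\end{proof}

\begin{remark}
Under $(H_1)$ the weighted cell Poincar\'e inequality holds
\cite[Lemma~2.4]{DKT}. The elements of $\cG$ are then the pairs
$(\nabla_y\pi,\sqrt b(\pi-\langle\pi\rangle))$ with $\pi$ in the periodic weighted
Sobolev space, and \eqref{eq:cell} is the cell problem of \cite{DKT}. Under
$(H_{10})$, \eqref{eq:macro} is therefore the inequality of \cite[Theorem~B]{DKT};
our comparisons are dense among those used there, by \cite[Lemma~6.1]{DKT}.
\end{remark}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The assertions on $\Ah$ are in Proposition~\ref{prop:cell}. Take the subsequence
of Theorem~\ref{thm:compact}, and put $z_0=u_0-\Psi$, $E=W^{1/2}Du_0+P$ and
\[
 J_\eps=a^\eps(u_\eps,\Ne u_\eps)-F_\eps,\qquad
 q_\eps=A_0^\eps(u_\eps)u_\eps+J_\eps\cdot\Ne u_\eps .
\]
We may assume $\Te J_\eps\wto J$ in $L^2$, and we set $\sigma=\int_\cC W^{1/2}J$.
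By (C3), $\Te(A_0^\eps(u_\eps))\to A_0(u_0)$ in $L^2$.

\emph{Step 1: the cell equation.} By \eqref{eq:balance},
\[
 \int_{\Qe}\bigl[-b^\eps u_\eps\partial_t\zeta+J_\eps\cdot\Ne\zeta
 +(A_0^\eps(u_\eps)-f)\zeta\bigr]=0\qquad\forall\,\zeta\in C_c^\infty(Q).
\]
Take $\zeta=\eps\phi\psi^\eps$ with $\phi\in C_c^\infty(Q)$ and
$\psi\in C^\infty_\#(Y\times Z)$. Then
\[
 \int_{\Qe}\phi\,J_\eps\cdot(\nabla_y\psi)^\eps
 =\frac1\eps\int_{\Qe}\phi\,b^\eps u_\eps(\partial_\tau\psi)^\eps+O(\eps).
\]
Use \eqref{eq:fast} with $\Theta=\sqrt b\,\partial_\tau\psi$, for $\psi$ in a
countable $C^1$-dense set. It follows that $J$ and $\Pi$ satisfy \eqref{eq:cell}
for a.e.\ $(x,t)$. By Lemma~\ref{lem:skew},
\begin{equation}\label{eq:divcurl}
 \int_\cC J\cdot E=\sigma\cdot Du_0\quad\text{a.e. in }Q .
\end{equation}

\emph{Step 2: the flux.} Every comparison $v$ for \eqref{eq:macro} is allowed in
\eqref{eq:micro}. By unfolding,
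\[
 \limsup_{\eps\to0}\int_{\Qe}q_\eps\le\int_Q\bigl[\Ah_0(u_0)v+\sigma\cdot Dv
 +(\bb\,\partial_tv-\theta f)(v-u_0)\bigr].
\]
The set $R_\eps$ does not contribute to the right side, since each term contains a
fixed $L^2$ factor. Take $v=\Psi+(z_0)_{[h]}$ and let $h\to0$. By \eqref{eq:exp} and
\eqref{eq:divcurl},
\begin{equation}\label{eq:limsup}
 \limsup_{\eps\to0}\Bigl(\int_{Q\times\cC}\Te q_\eps+\int_{R_\eps}q_\eps\Bigr)
 \le\int_{Q\times\cC}q,\qquad q:=A_0(u_0)u_0+J\cdot E .
\end{equation}
We have $q_\eps\ge c|\Ne u_\eps|^2-\sk_\eps|u_\eps|-\sk_\eps^2$ and
$\|\sk_\eps\|_{L^2(R_\eps)}\to0$. Hence $\liminf\int_{R_\eps}q_\eps\ge0$.

Apply Lemma~\ref{lem:minty} on $Q\times\cC$ to the admissible pair $(A_0,a-F)$ and
the sequences $\Te u_\eps$, $\Te\Ne u_\eps$. Their energy density is $\Te q_\eps$.
Their flux differs from $\Te J_\eps$ by
$\mathbf 1_{Q\setminus\widehat Q_\eps}(a(0,0)-F)$, which tends to zero in $L^2$. We
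obtain
\[
 J=a(u_0,E)-F,\qquad\Te q_\eps\wto q\ \text{ in }L^1(Q\times\cC).
\]
So $(P,\Pi)$ solves the cell problem at $(u_0,Du_0)$, and
$\sigma\in\Ah(u_0,Du_0)-m_g$ a.e. Returning to \eqref{eq:limsup}, we also get
\[
 \int_{R_\eps}\bigl(|q_\eps|+|\Ne u_\eps|^2\bigr)\to0 .
\]
Together with the last part of Lemma~\ref{lem:minty}, this proves the convergence
statements for strictly monotone fluxes.

\emph{Step 3: the inequality and uniform convergence.} For a comparison $v$ as
above, let $\mathfrak h_\eps$ be the integrand of \eqref{eq:micro}, and let
$\mathfrak h_0$ be that of \eqref{eq:macro} with $u=u_0$. By Step~2,
$(\mathfrak h_\eps)$ is equi-integrable and $\Te\mathfrak h_\eps$ converges weakly
in $L^1$. By \eqref{eq:divcurl}, the integral of the limit over $\cC$ is
$\mathfrak h_0$. Therefore
\begin{equation}\label{eq:uniform}
 \int_0^t\!\int_{\Oe}\mathfrak h_\eps\to\int_0^t\!\int_\Om\mathfrak h_0
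 \qquad\text{uniformly in }t\in[0,T],
\end{equation}
the left sides being equicontinuous in $t$. The case $t=T$ proves
\eqref{eq:macro}.

Take again $v=\Psi+(z_0)_{[h]}$. By \eqref{eq:exp}, the right side of
\eqref{eq:uniform} is at most
$\eta_h:=C\|(z_0)_{[h]}-z_0\|_{L^2(0,T;V_0)}$, and $\eta_h\to0$. Inequality
\eqref{eq:energy}, at the macroscopic and at the microscopic level, now gives
\[
 \esssup_t\,\bb\int_\Om|v-u_0|^2\le2\eta_h,\qquad
 \limsup_{\eps\to0}\,\esssup_t\int_{\Oe}b^\eps|v-u_\eps|^2\le2\eta_h .
\]
Let $h\to0$. By the first bound, $u_0$ is a uniform limit of continuous
$L^2(\Om)$-valued functions vanishing at $t=0$. Since $b$ is bounded, the two bounds
together complete the proof of \eqref{eq:conv-u}.
\end{proof}

\subsection{Uniqueness and full convergence}

\begin{proof}[Proof of Theorem~\ref{thm:B}{\rm(ii)}]
A macroscopic solution exists by Theorems~\ref{thm:B}(i) and \ref{thm:A}. Let $u$
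be any macroscopic solution, with flux $\sigma$. Then \eqref{eq:macro} says that
$(u-\Psi,G)\in\cL$ for $(V,K,\beta)=(V_0,K_0,\bb)$, where
\[
 \langle G,\zeta\rangle=\int_\Om\bigl[(\theta f-\bb\,\partial_t\Psi-\Ah_0(u))\zeta
 -\sigma\cdot D\zeta\bigr]dx .
\]
Let $\bar u$ be a solution with source $\bar f$. Apply \eqref{eq:kato} with
$p=p_\eta$, for which $0\le p\le1$ and $j_p(r)\ge r_+-\eta$. The function $\Ah_0$ is
nondecreasing. Hence \eqref{eq:C8hom} and \eqref{eq:peta} give, for a.e.\ $t$,
\[
 \bb\int_\Om(u(t)-\bar u(t))_+\le\theta\int_0^t\!\int_\Om(f-\bar f)_+
 +C\eta\int_Q(1+|u|+|Du|+|D\bar u|)^2 .
\]
Letting $\eta\to0$ proves \eqref{eq:contraction}, and with it uniqueness. All the
subsequences in Theorem~\ref{thm:A} thus have the same limit $u_0$, so
\eqref{eq:conv-u} holds for the whole family. For a strictly monotone flux, $u_0$
determines $P$, so the gradients converge as well.
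\end{proof}

\subsection{Sharpness of the conditions on the weights}

\begin{proposition}\label{prop:sharp}
Consider the linear model $A=W\xi$, $A_0=\mu r$, $g=0$, $\Phi=0$.
\begin{enumerate}
\item[(a)] Assume {\rm(C1)} and {\rm(C2)}. Suppose that for all small $\eps$ and all
$f$ there is a microscopic solution with
$\|u_\eps\|_{L^2(\Qe)}\le C\|f\|_{L^2(Q)}$. Then {\rm(C7)} holds.
\item[(b)] For every $0<s<N/2$ there are coefficients satisfying {\rm(C1)--(C6)} and
$w_i^{-s}\in L^1(Y)$ for which the bound in {\rm(a)} fails.
\item[(c)] Let $w_i(y)=\dist(y_i,\mathbb Z)$, $\Sigma=\partial Y+\ZN$, $b=1$ and
$\mu=0$. Then $w_i^{-s}\in L^1(Y)$ for all $s<1$, and {\rm(C1)--(C8)} hold except for
the connectedness of $O$. Microscopic solutions exist and satisfy
\[
 \mathbf 1_{\Oe}u_\eps\wto\theta\int_0^tf\,dt'\quad\text{in }L^2(Q).
\]
In particular, if $f=f(x)\notin H^1(\Om)$, the limit is not in $L^2(0,T;H^1(\Om))$.
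\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $v\in V_\eps$. Replacing $v$ by $-|v|$, we may assume $v\le0$. Take $f=v$,
extended by zero, and use the comparison $\lambda tv$, $\lambda>0$, in
\eqref{eq:micro}. Young's inequality and the assumed bound give
\[
 \frac{\lambda T^2}2\int_{\Oe}v^2\le
 C\lambda^2\int_{\Oe}\bigl(|\Ne v|^2+(b^\eps+\mu^\eps)v^2\bigr)+C\int_{\Oe}v^2,
\]
with $C$ independent of $\lambda$ and $\eps$. A large $\lambda$ yields (C7).

(b) Take $w_i=\dist(y,y_0+\ZN)^\ell$ with $y_0\in\Ys$ and $2<\ell<N/s$. Let $\mu=0$,
and let $b$ vanish near $y_0$. Fix $\eps$, $k\in I_\eps$ and
$0\ne\zeta\in C_c^\infty(\R^N)$. For $v(x)=\zeta((x-\eps(k+y_0))/\rho)$, the ratio of
the right to the left side of (C7) is $O(\rho^{\ell-2})$ as $\rho\to0$. So (C7) fails,
and (a) applies.

(c) Sections~\ref{sec:tools} and \ref{sec:micro} do not use connectedness, so
solutions exist and satisfy \eqref{eq:bounds}. Since $1/\dist(\cdot,\mathbb Z)$ is not
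integrable on $(0,1)$, for each $\eta>0$ there is a smooth periodic $\chi$ with
$\int_0^1\dist(\rho,\mathbb Z)(1+\chi'(\rho))^2d\rho\le\eta^2$. Given
$\zeta\in C_c^\infty(\Om)$, put $\zeta_\eps=\zeta+\eps\sum_i\chi(x_i/\eps)D_i\zeta$. Then
$\zeta_\eps\to\zeta$ uniformly and
$D_i\zeta_\eps=(1+\chi'(x_i/\eps))D_i\zeta+O(\eps)$. Hence
$\limsup_\eps\|\Ne\zeta_\eps\|_{L^2}\le C_\zeta\eta$. By \eqref{eq:balance},
\[
 \int_{\Oe}u_\eps(t)\zeta_\eps=\int_0^t\!\int_{\Oe}\bigl(f\zeta_\eps-\Ne u_\eps\cdot\Ne\zeta_\eps\bigr).
\]
Integrate against a test function of $t$, and let $\eps\to0$ and then $\eta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDP} E.~Acerbi, V.~Chiad\`o Piat, G.~Dal Maso and D.~Percivale,
\emph{An extension theorem from connected sets, and homogenization in general
periodic domains}, Nonlinear Anal. \textbf{18} (1992), 481--496.

\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic--parabolic
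differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem{AW} K.~Ammar and P.~Wittbold, \emph{Existence of renormalized solutions of
degenerate elliptic--parabolic problems}, Proc. Roy. Soc. Edinburgh Sect. A
\textbf{133} (2003), 477--496.

\bibitem{Br72} H.~Br\'ezis, \emph{Probl\`emes unilat\'eraux}, J. Math. Pures Appl.
\textbf{51} (1972), 1--168.

\bibitem{Br73} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{Browder} F.~E. Browder, \emph{Pseudo-monotone operators and nonlinear
elliptic boundary value problems on unbounded domains}, Proc. Natl. Acad. Sci. USA
\textbf{74} (1977), 2659--2661.

\bibitem{CW} J.~Carrillo and P.~Wittbold, \emph{Uniqueness of renormalized solutions
of degenerate elliptic--parabolic problems}, J. Differential Equations \textbf{156}
(1999), 93--121.

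\bibitem{CDD} V.~Chiad\`o Piat, G.~Dal Maso and A.~Defranceschi,
\emph{$G$-convergence of monotone operators}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{7} (1990), 123--160.

\bibitem{CM} M.~Chipot and G.~Michaille, \emph{Uniqueness results and monotonicity
properties for strongly nonlinear elliptic variational inequalities}, Ann. Scuola
Norm. Sup. Pisa Cl. Sci. (4) \textbf{16} (1989), 137--166.

\bibitem{CDDGZ} D.~Cioranescu, A.~Damlamian, P.~Donato, G.~Griso and R.~Zaki,
\emph{The periodic unfolding method in domains with holes}, SIAM J. Math. Anal.
\textbf{44} (2012), 718--760.

\bibitem{DMV} A.~Damlamian, N.~Meunier and J.~Van Schaftingen, \emph{Periodic
homogenization of monotone multivalued operators}, Nonlinear Anal. \textbf{67}
(2007), 3217--3239.

\bibitem{DKT} H.~Douanla, R.~Kenne Bogning and E.~Tetsadjio, \emph{Homogenization of
degenerate parabolic Signorini problems with vanishing storage and oscillating
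surface fluxes}, arXiv:2610.24099 (2026).

\bibitem{DKT2} H.~Douanla, R.~Kenne Bogning and E.~Tetsadjio, \emph{Homogenization of
degenerate parabolic equations with nonlinear Robin reactions in perforated domains},
arXiv:2610.37787 (2026).

\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes
aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{Otto} F.~Otto, \emph{$L^1$-contraction and uniqueness for quasilinear
elliptic--parabolic equations}, J. Differential Equations \textbf{131} (1996), 20--38.

\bibitem{Par} F.~Paronetto, \emph{Homogenization of degenerate elliptic--parabolic
equations}, Asymptot. Anal. \textbf{37} (2004), 21--56.

\bibitem{YW} T.~Yamada and S.~Watanabe, \emph{On the uniqueness of solutions of
stochastic differential equations}, J. Math. Kyoto Univ. \textbf{11} (1971), 155--167.

\bibitem{Zh96} V.~V. Zhikov, \emph{Connectedness and homogenization. Examples of
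fractal conductivity}, Sb. Math. \textbf{187} (1996), 1109--1147.

\bibitem{Zh00} V.~V. Zhikov, \emph{On an extension of the method of two-scale
convergence and its applications}, Sb. Math. \textbf{191} (2000), 973--1014.

\bibitem{ZP} V.~V. Zhikov and S.~E. Pastukhova, \emph{Homogenization of degenerate
elliptic equations}, Sib. Math. J. \textbf{49} (2008), 80--101.

\end{thebibliography}
\end{document}
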